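# A half-moment inequality for directed polymers, and a short proof of very strong disorder on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosco, Seroussi and Zeitouni proved that a directed polymer on a graph of spectral dimension $d<2$ is in very strong disorder at every temperature, with free energy at most $-c\beta^{4/(2-d)}$, and that it has an $L^2$ phase when $d>2$. We give a short, self-contained proof that uses neither coarse graining nor a change of measure. It rests on one inequality for $\mathbb E\sqrt{W_n}$, which holds for every walk and is proved by induction on time. The proof needs no covering hypothesis, and it also treats the critical case $d=2$, which they left open.

## 1. Introduction

### Setting

Let $G=(V,E)$ be an infinite connected graph with graph distance $\rho$. Let $(S_t)$ be an irreducible nearest-neighbour Markov chain on $G$, with finitely many possible steps from each vertex. Write $\mathrm P_x$ and $\mathrm E_x$ for its law and expectation, and $p_t(x,y)=\mathrm P_x(S_t=y)$.

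The environment $(\omega(j,x))_{j\ge1,\,x\in V}$ is i.i.d. under $\mathbb P$, with mean $0$, variance $1$, and $\Lambda(\beta)=\log\mathbb E e^{\beta\omega}<\infty$ for all $\beta>0$. Put
$$
\xi_{j,x}=e^{\beta\omega(j,x)-\Lambda(\beta)},\qquad e_n=\prod_{j=1}^n\xi_{j,S_j},\qquad W_n(x)=\mathrm E_x[e_n],
$$
and define the free energy
$$
\bar p(x,\beta)=\limsup_{n\to\infty}\frac1n\,\mathbb E\log W_n(x).
$$
We write $\xi$ for a generic weight, so $\xi>0$ and $\mathbb E\xi=1$. The positive martingale $W_n(x)$ converges almost surely to a limit $W_\infty(x)$. As in [CSZ]:

- $\beta_c=0$ means that $W_\infty(x)=0$ a.s. for all $x$ and all $\beta>0$ (*strong disorder*).
- $\bar\beta_c=0$ means that $\bar p(x,\beta)<0$ for all $x$ and all $\beta>0$ (*very strong disorder*).
- $\beta_2>0$ means that for all small $\beta$, $\sup_n\mathbb E W_n(x)^2<\infty$ for all $x$.

Fix $d_f>0$ and $d_w>1$, and let $d=2d_f/d_w$ be the spectral dimension. The volume hypothesis is that some measure $\mu$ on $V$ satisfies
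$$
\mu_*:=\inf_y\mu(y)>0,\qquad \mu\{y:\rho(x,y)=r\}\le C_V\,r^{d_f-1}\quad(x\in V,\ r\ge1). \tag{V}
$$
The heat kernel hypothesis at a vertex $x$ is
$$
p_t(x,y)\le C_x\,t^{-d/2}\exp\Big(-\Big(\frac{\rho(x,y)^{d_w}}{c_0\,t}\Big)^{\frac1{d_w-1}}\Big)\mu(y)\quad(y\in V,\ t\ge1). \tag{HK}
$$
It holds *uniformly* if it holds at every $x$ with the same constants.

**Theorem 1.** *Assume (V).*

*(a) If $d\le2$ and (HK) holds at one vertex, then $\beta_c=0$.*

*(b) If $d\le 2$ and (HK) holds uniformly, then $\bar\beta_c=0$. Moreover, there are $c,C>0$ such that for all $x\in V$ and $\beta\in(0,1]$,*
$$
\bar p(x,\beta)\le
\begin{cases}
-c\,\beta^{4/(2-d)}&\text{if } d<2,\\
-e^{-C/\beta^2}&\text{if } d=2.
\end{cases}
$$

*(c) If $d>2$ and (HK) holds uniformly, then $\beta_2>0$.*

For $d\neq2$ this is the spectral-dimension theorem of Cosco, Seroussi and Zeitouni [CSZ, Theorems 2.14 and 2.19]. Their version of (b) also assumes a covering condition (Assumption 2.18). They leave the case $d=2$ open (Remark 2.20).

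### Previous results

For simple random walk on $\mathbb Z$ and $\mathbb Z^2$, strong disorder is due to Carmona and Hu [CH] and to Comets, Shiga and Yoshida [CSY]. Comets and Vargas [CV] proved very strong disorder on $\mathbb Z$. Lacoin [L] proved the bound $-c\beta^4$ on $\mathbb Z$ and very strong disorder on $\mathbb Z^2$.

The best lattice results are $\bar p\sim-\beta^4/6$ on $\mathbb Z$, by Nakashima [N], and $-\bar p\asymp e^{-\pi/\operatorname{Var}\xi}$ on $\mathbb Z^2$. The latter is due to Berger, Caravenna and Turchi [BCT] and Berger and Nakajima [BN], refining [BL].

On graphs, Kajino, Konishi and Nakashima [KKN] independently proved (b) for $d<2$. They assume a reversible walk and two-sided volume bounds, from which they construct the covering. Under two-sided heat kernel bounds they also show that the exponent $4/(2-d)$ is sharp.

The substantial part of Theorem 1 is (b). The proofs in [CSZ] and [KKN] both follow Lacoin's scheme:

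1. Cover the graph by cells whose size depends on $\beta$.
2. Split a fractional moment of $W_n$ according to the sequence of cells visited.
3. Tilt the environment along each sequence, and estimate the cost and the gain.
4. Bound near and far jumps separately, and tune several constants in order.

Recent work in dimension two [BCT, BC] streamlines the change of measure but still relies on it.

### What is new

We replace this whole scheme by one inequality. For a finite set $A$ of times, write $S_A=(S_t)_{t\in A}$. Put
$$
\kappa=\kappa(\beta)=\operatorname{Var}\sqrt{1+\xi},
$$
which is positive for every $\beta>0$.

**Theorem 2.** *For every starting point $o$ and every $n$,*
$$
\Big(\mathbb E\sqrt{W_n(o)}\Big)^{-2}\ \ge\ \sum_{A\subseteq\{1,\dots,n\}}\kappa^{|A|}\Big(\sum_z\sqrt{\mathrm P_o(S_A=z)}\Big)^{-2}. \tag{1}
$$

The term $A=\emptyset$ equals $1$. No geometric hypothesis is needed, and the proof does not use the Markov property.

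Inequality (1) is a half-moment counterpart of the classical second-moment identity. Let $\sigma^2=\operatorname{Var}\xi$ and let $S'$ be an independent copy of $S$. Then
$$
\mathbb E W_n(o)^2=\mathrm E_o^{\otimes2}\prod_{j=1}^n\big(1+\sigma^2\mathbf 1_{S_j=S'_j}\big)=\sum_{A\subseteq\{1,\dots,n\}}\sigma^{2|A|}\sum_z\mathrm P_o(S_A=z)^2. \tag{2}
$$

Keeping the singletons in (1) gives (a). Keeping the sets with bounded gaps gives (b). Part (c) follows from (2) by the standard argument, which we include for completeness.

To my knowledge, inequality (1), this proof of Theorem 1, and the case $d=2$ of (b) on general graphs are new. The method does not give the sharp lattice constants $1/6$ and $\pi$.

The ingredients have precedents. That one time step lowers a fractional moment in proportion to the overlap is the idea behind strong disorder in [CH, CSY], and it goes back to Liggett's work on linear systems [Li]. Sums of fractional powers of point-to-point partition functions appear in [CV]. The variance bound below is Hájek's projection inequality. Tensorizing by a Minkowski-type inequality is the device used for hypercontractivity and its reverse form [Bo].

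## 2. Proof of Theorem 2

We use Hölder's inequality in the following form. For positive integrable $f,g$ on any measure space,
$$
\int\frac{f^3}{g^2}\ \ge\ \frac{(\int f)^3}{(\int g)^2}. \tag{H}
$$
It follows by writing $f=(f^3/g^2)^{1/3}g^{2/3}$.

We begin with the case $n=1$.

**Lemma.** *Let $(a_x)$ be finitely many positive numbers, and let $(\xi_x)$ be independent copies of $\xi$. Then*
$$
\Big(\mathbb E\sqrt{\textstyle\sum_xa_x\xi_x}\Big)^{-2}\ \ge\ \Big(\sqrt{\textstyle\sum_xa_x}\Big)^{-2}+\kappa\,\Big(\textstyle\sum_x\sqrt{a_x}\Big)^{-2}.
$$

*Proof.* By homogeneity, assume $\sum_xa_x=1$. Put $Y=\sqrt{\sum_xa_x\xi_x}$, so that $\mathbb EY^2=1$. We have $\mathbb E[Y\mid\xi_x]=\varphi_x(\xi_x)$, where
$$
\varphi_x(s)=\mathbb E\sqrt{a_xs+R_x},\qquad R_x=\sum_{y\ne x}a_y\xi_y .
$$
Since $a_x\le1$ and $\mathbb ER_x\le1$, Jensen's inequality gives, for $s>0$,
$$
\varphi_x'(s)=\frac{a_x}2\,\mathbb E\big[(a_xs+R_x)^{-1/2}\big]\ \ge\ \frac{a_x}{2\sqrt{1+s}} .
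$$
Hence $|\varphi_x(s)-\varphi_x(s')|\ge a_x|\sqrt{1+s}-\sqrt{1+s'}|$. A variance is half the mean square difference of two independent copies, so $\operatorname{Var}\varphi_x(\xi_x)\ge\kappa a_x^2$.

The variable $\varphi_x(\xi_x)-\mathbb EY$ is the orthogonal projection of $Y-\mathbb EY$ onto the centred functions of $\xi_x$. By independence, these subspaces of $L^2$ are mutually orthogonal. Bessel's inequality therefore gives
$$
\operatorname{Var}Y\ \ge\ \kappa\sum_xa_x^2. \tag{3}
$$
By (H) with $f=a$ and $g=\sqrt a$, we have $\sum_xa_x^2\ge(\sum_x\sqrt{a_x})^{-2}$. Finally,
$$
(\mathbb EY)^{-2}=(1-\operatorname{Var}Y)^{-1}\ge1+\operatorname{Var}Y. \qquad\square
$$

*Proof of Theorem 2.* For $0\le j\le n$ and $A\subseteq\{j+1,\dots,n\}$, define
$$
F_j(A)=\mathbb E\sum_z\sqrt{\mathrm E_o[e_j;\,S_A=z]},
$$
where $z$ runs over the finitely many values with $\mathrm P_o(S_A=z)>0$. Thus
$$
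F_n(\emptyset)=\mathbb E\sqrt{W_n(o)},\qquad F_0(A)=\sum_z\sqrt{\mathrm P_o(S_A=z)}.
$$
We claim that for $j\ge1$,
$$
F_j(A)^{-2}\ \ge\ F_{j-1}(A)^{-2}+\kappa\,F_{j-1}(A\cup\{j\})^{-2}. \tag{4}
$$
Starting from $F_n(\emptyset)^{-2}$ and applying (4) for $j=n,n-1,\dots,1$ gives (1).

To prove (4), fix $z$ and the environment up to time $j-1$. Let
$$
a_x=\mathrm E_o[e_{j-1};\,S_j=x,\ S_A=z],
$$
discarding those $x$ for which this vanishes. Then
$$
\sum_xa_x\xi_{j,x}=\mathrm E_o[e_j;\,S_A=z],\qquad \sum_xa_x=\mathrm E_o[e_{j-1};\,S_A=z].
$$
Let $\mathbb E_j$ denote the average over the weights at time $j$, and set
$$
f=\mathbb E_j\sqrt{\textstyle\sum_xa_x\xi_{j,x}},\qquad g=\sqrt{\textstyle\sum_xa_x},\qquad h=\textstyle\sum_x\sqrt{a_x}.
$$
The Lemma says that $f^{-2}\ge g^{-2}+\kappa h^{-2}$, that is,
$$
f\ \ge\ \frac{f^3}{g^2}+\kappa\,\frac{f^3}{h^2}.
$$
Now sum over $z$ and average over the environment up to time $j-1$. The integrals of $f$, $g$ and $h$ are $F_j(A)$, $F_{j-1}(A)$ and $F_{j-1}(A\cup\{j\})$ respectively. So (H) gives
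$$
F_j(A)\ \ge\ \frac{F_j(A)^3}{F_{j-1}(A)^2}+\kappa\,\frac{F_j(A)^3}{F_{j-1}(A\cup\{j\})^2}.
$$
Dividing by $F_j(A)^3$ proves (4). $\square$

## 3. Proof of Theorem 1

### Step 1. A criterion for any Markov chain

Let
$$
v_t(x)=\Big(\sum_y\sqrt{p_t(x,y)}\Big)^2,\qquad v_t=\sup_xv_t(x).
$$
One can think of $v_t(x)$ as the effective number of sites available to the walk at time $t$.

Keeping only the singletons in (1) gives $(\mathbb E\sqrt{W_n(o)})^{-2}\ge\kappa\sum_{t\le n}1/v_t(o)$. By Fatou's lemma,
$$
\sum_{t\ge1}\frac1{v_t(o)}=\infty\quad\Longrightarrow\quad W_\infty(o)=0\ \text{ a.s., for every }\beta>0. \tag{5}
$$

Next let $A=\{t_1,\,t_1+t_2,\,\dots,\,t_1+\dots+t_k\}$ be the set with gaps $t_1,\dots,t_k$. By the Markov property, with $x_0=o$,
$$
\sum_z\sqrt{\mathrm P_o(S_A=z)}=\sum_{x_1,\dots,x_k}\prod_{i=1}^k\sqrt{p_{t_i}(x_{i-1},x_i)}\ \le\ \prod_{i=1}^k\sqrt{v_{t_i}}.
$$
Fix $m\ge1$, and keep in (1) only the sets with $\lfloor n/m\rfloor$ elements and all gaps at most $m$. Every such choice of gaps gives a different subset of $\{1,\dots,n\}$, so
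$$
\Big(\mathbb E\sqrt{W_n(o)}\Big)^{-2}\ \ge\ \Big(\kappa\sum_{t=1}^m\frac1{v_t}\Big)^{\lfloor n/m\rfloor}.
$$
Jensen's inequality gives $\mathbb E\log W_n\le2\log\mathbb E\sqrt{W_n}$. Therefore
$$
\kappa(\beta)\sum_{t=1}^m\frac1{v_t}\ge e\quad\Longrightarrow\quad \bar p(o,\beta)\le-\frac1m\ \text{ for every }o\in V. \tag{6}
$$

### Step 2. The sizes of $v_t$ and $\kappa$

Every vertex is at distance $1$ from some other vertex, so (V) gives $\mu(y)\le C_V$ for all $y$.

Suppose (HK) holds at $x$. Put $R=t^{1/d_w}\geq 1$, so that $R^{d_f}=t^{d/2}$, and put $b=\frac12c_0^{-1/(d_w-1)}$. Take square roots in (HK). Use $\sqrt{\mu(y)}\le\mu(y)/\sqrt{\mu_*}$ and $s^{d_w/(d_w-1)}\ge s-1$ for $s\ge0$, and sum over spheres with (V):
$$
\sum_y\sqrt{p_t(x,y)}\ \le\ e^b\,C_V\sqrt{\frac{C_x}{\mu_*}}\;t^{-d/4}\Big(1+\sum_{r\ge1}r^{d_f-1}e^{-br/R}\Big).
$$
By comparison with an integral, the bracket is $O(R^{d_f})=O(t^{d/2})$. Hence
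$$
v_t(x)\le K\,t^{d/2}\qquad(t\ge1), \tag{7}
$$
where $K$ does not depend on $x$ if (HK) holds uniformly.

Next we show that
$$
\kappa(\beta)\ge c_1\beta^2\qquad(0<\beta\le1) \tag{8}
$$
for some $c_1>0$. Let $\omega'$ be an independent copy of $\omega$, and choose $M$ such that
$$
q:=\mathbb E\big[(\omega-\omega')^2;\ |\omega|,|\omega'|\le M\big]>0.
$$
For $\beta\le1$, Jensen's inequality and convexity give $0\le\Lambda(\beta)\le\beta\Lambda(1)$. So on $[-M,M]$ the function $s\mapsto\sqrt{1+e^{\beta s-\Lambda(\beta)}}$ has derivative at least $c_2\beta$, with $c_2>0$ independent of $\beta$. Thus $\kappa\ge\frac12c_2^2q\beta^2$, which is (8).

### Step 3. Conclusion

**(a)** Let (HK) hold at $o$. Since $d\le2$, (5) and (7) give $W_\infty(o)=0$ a.s. For any other vertex $x$, choose $k$ with $p_k(o,x)>0$. The Markov property gives
$$
W_{k+n}(o)\ge\mathrm E_o[e_k;\,S_k=x]\;\widetilde W_n(x),
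$$
where $\widetilde W_n(x)$ is computed in the environment shifted by $k$ time steps. The first factor is positive, so $\widetilde W_\infty(x)=0$ a.s. The same holds for $W_\infty(x)$, which has the same law.

**(b)** By (7), the sum $\sum_{t\le m}1/v_t$ is at least $m^{1-d/2}/K$ if $d<2$, and at least $(\log m)/K$ if $d=2$. So for every $\beta>0$, criterion (6) applies with
$$
m=\Big\lceil(eK/\kappa)^{2/(2-d)}\Big\rceil\quad(d<2),\qquad\quad m=\big\lceil\exp(eK/\kappa)\big\rceil\quad(d=2).
$$
Hence $\bar p(x,\beta)\le-1/m<0$ for all $x$. For $\beta\le1$, (8) gives $m\le C\beta^{-4/(2-d)}$ in the first case and $m\le e^{C/\beta^2}$ in the second. These are the stated bounds.

**(c)** Let $u_t=\sup_{x,y}p_t(x,y)$. By (HK) and $\mu\le C_V$, we have $u_t=O(t^{-d/2})$, so $U=\sum_{t\ge1}u_t<\infty$. If $A$ has gaps $t_1,\dots,t_k$, then
$$
\sum_z\mathrm P_o(S_A=z)^2\le\max_z\mathrm P_o(S_A=z)\le u_{t_1}\cdots u_{t_k}.
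$$
So (2) gives $\mathbb EW_n(o)^2\le\sum_{k\ge0}(\sigma^2U)^k$ for all $n$ and $o$. This is finite for small $\beta$, because $\sigma^2=e^{\Lambda(2\beta)-2\Lambda(\beta)}-1\to0$ as $\beta\downarrow0$. $\square$

## 4. Two complements

Neither of these is needed for Theorem 1.

### Quadratic volume growth

By (6), any chain with $\sum_t1/v_t=\infty$ has $\bar\beta_c=0$. This upgrades [CSZ, Remark 2.17] from strong to very strong disorder.

**Corollary 3.** *Suppose that every ball of radius $r\ge1$ in $G$ has at most $Dr^2$ vertices. Then $\bar\beta_c=0$ for simple random walk on $G$. In particular, this holds on every infinite connected subgraph of $\mathbb Z^2$, including the supercritical percolation cluster.*

*Proof.* The Carne–Varopoulos bound [LP, Chapter 13] states that
$$
p_t(x,y)\le2\sqrt{\deg y/\deg x}\;e^{-\rho(x,y)^2/(2t)}.
$$
Here all degrees are at most $D$. Let $t\ge2$ and $r=\sqrt{8t\log t}$. By Cauchy–Schwarz, the ball of radius $r$ around $x$ contributes at most $\sqrt D\,r$ to $\sum_y\sqrt{p_t(x,y)}$. There are at most $Dt^2$ other nonzero terms, and each is at most $\sqrt2\,D^{1/4}t^{-2}$. Thus $v_t=O(t\log t)$, and $\sum_t1/v_t=\infty$. $\square$

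In contrast, Cottini and Nitzschner [CN] showed that very strong disorder fails for small $\beta$ on supercritical percolation clusters in dimensions at least three.

### Positive recurrent chains

The only other use of a change of measure in [CSZ] is their Theorem 2.11, which says that $\beta_c=0$ if the chain is positive recurrent. This follows from (3) by the overlap argument of [CH, CSY].

Write $W_j=W_j(o)$, and put $I_j=\sum_x\big(\mathrm E_o[e_{j-1};S_j=x]/W_{j-1}\big)^2$. By (3),
$$
\mathbb E_j\sqrt{W_j}\le\sqrt{W_{j-1}}\,\sqrt{1-\kappa I_j}\le\sqrt{W_{j-1}}\,(1-\kappa I_j/2).
$$
Taking expectations and summing gives $\sum_j\mathbb E[\sqrt{W_{j-1}}\,I_j]\le2/\kappa$. So $I_j\to0$ a.s. on $\{W_\infty>0\}$. For finite $B\subset V$ it follows that, almost surely,
$$
\mathrm E_o[e_{j-1};S_j\in B]\le W_{j-1}\sqrt{|B|\,I_j}\longrightarrow0.
$$
Hence $W_\infty=\lim_j\mathrm E_o[e_{j-1};S_j\notin B]$. If $\pi$ is the stationary law, Fatou's lemma gives
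$$
\mathbb EW_\infty\le\sup_j\mathrm P_o(S_j\notin B)\le\pi(V\setminus B)/\pi(o).
$$
Letting $B\uparrow V$ shows that $W_\infty=0$ a.s.
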